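\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\divisor}{div}

\theoremstyle{plain}
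\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Abelian-like coverings are limits of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsumoto showed that an inseparable Kummer surface in characteristic $2$ is covered by a non-normal surface $A$ which has the numerical invariants of an abelian surface and whose smooth locus is a group.
We prove that $A$ is always the flat limit of an abelian surface in characteristic $0$, that its group law is the limit of the group law of that surface, and that the group acts on the whole of $A$.
We give a necessary and sufficient lattice condition for the covering map itself to be a limit of the usual Kummer construction.
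When the condition fails, the covering is still such a limit, with a non-algebraic abeloid surface in place of the abelian surface.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

In characteristic $2$, the Kummer surface of an abelian surface is never a supersingular K3 surface.
As a substitute, Matsumoto \cite{Mat24} introduced \emph{inseparable Kummer surfaces}.
These are supersingular K3 surfaces $\tilde X$ with $16$ smooth rational curves whose span in $\Pic(\tilde X)$ saturates to one of five Kummer lattices, of types $16A_1$, $4D_4$, $2D_8$, $1D_{16}$, $2E_8$.
Let $X$ be the contraction of the curves.
His main theorem provides an \emph{abelian-like covering} $A \to X = A/G$, with $G = \mu_2$ or $\alpha_2$, such that $\omega_A \cong \cO_A$, $h^i(\cO_A) = 1,2,1$, and $A^{\sm} \cong \Ga^2$ as a group.

That theorem is an analogy between $A$ and abelian surfaces, and the group law is read off from equations.
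One would like to know whether $A$ is an actual degeneration of abelian surfaces $B$, and whether $A \to X$ is a degeneration of $B \to B/\{\pm1\}$.
The second statement cannot be expected without exception: inseparable Kummer surfaces have $4$ moduli, and polarized abelian surfaces have $3$.

\subsection{Main idea}

We first lift the K3 surface to characteristic $0$, together with a lattice of rank $17$ which forces the generic fiber to be a Kummer surface $\Km(B)$.
We then normalize the contracted lifting in $B$.
The translations of $B$ specialize to a $2$-dimensional commutative group acting on the special fiber of the normalization, and we show that this action characterizes $A$ among the coverings of $X$.
The resulting model of $B$ is a $2$-dimensional analogue of a non-minimal Weierstrass model of an elliptic curve, with $A$ in the role of the cuspidal cubic.

\subsection{Results}

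The main result (Theorem \ref{thm:main}) holds for the abelian-like covering $A$ of \emph{every} inseparable Kummer surface.
There is a flat projective scheme $\cA$ over a discrete valuation ring of mixed characteristic whose special fiber is $A$ and whose generic fiber is an abelian surface $B$.
Its smooth locus is a group scheme with fibers $A^{\sm}$ and $B$, and this group scheme acts on $\cA$.

We also determine when the quotient map lifts.
Call $X$ \emph{split} if it is of type $16A_1$ and its Kummer lattice is an orthogonal direct summand of $\Pic(\tilde X)$.
Then $X$ is the reduction of some $B/\{\pm1\}$ if and only if it is not split (Theorem \ref{thm:lifting}).
For every such reduction, $B$ specializes to $A$ and $\{\pm1\}$ specializes to $G$ (Theorem \ref{thm:compatibility}).
As a consequence, a supersingular K3 surface in characteristic $2$ is the reduction of a Kummer surface if and only if its Artin invariant is at most $4$ (Corollary \ref{cor:artin}).

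The exception disappears in rigid analytic geometry.
In the split case $A \to X$ has a formal lifting with generic fiber $B \to B/\{\pm1\}$, where $B$ is an abeloid surface, that is, a smooth proper connected rigid group of dimension $2$.
Moreover, for $16$ disjoint curves with $2$-divisible sum, the divisibility condition defining inseparable Kummer surfaces is equivalent to formal liftability (Theorem \ref{thm:formal}).

\subsection{Relations with earlier works}

The first coverings of this kind are the self-products of the cuspidal cubic studied by Schr\"oer \cite{Sch07} and Kond\=o--Schr\"oer \cite{KS21}.
We use the lattice theory and the equations of \cite{Mat24} throughout.

The closest earlier result goes in the opposite direction.
Starting from an abelian surface $B$ with supersingular reduction, Matsumoto proved that $\Km(B)$ has potentially good reduction and that the reduction is an inseparable Kummer surface (\cite{Mat23}, \cite[Section 8.2]{Mat24}).
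The non-supersingular case is due to Lazda--Skorobogatov \cite{LS23}.
See Section \ref{sec:comparison} for a comparison.

Our lifting argument combines the dimension count of Deligne \cite{Del81}, the obstruction classes in the formal Brauer group used by Artin \cite{Art74a}, and the inductive construction of level structures of Drinfeld \cite{Dri74}.
The split case also uses theorems of Katsura--Kond\=o--Sch\"utt \cite{KKS24}, Li \cite{Li20}, and Hansen--Li \cite{HL20}.

\subsection{Structure of this paper}

Section \ref{sec:prelim} collects facts on lattices, equations, and deformations.
In Section \ref{sec:action} we characterize $A$ by its group action.
In Sections \ref{sec:liftX} and \ref{sec:liftA} we lift $X$ and $A$ respectively.
Section \ref{sec:formal} treats formal liftings, and Section \ref{sec:comparison} returns to two points left open in \cite{Mat24}.

\section{Preliminaries} \label{sec:prelim}

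Let $k$ be an algebraically closed field of characteristic $2$, and $W = W(k)$.
We write $\cO$ for the ring of integers of a finite extension $F$ of $W[1/2]$.
To \emph{enlarge} $\cO$ is to replace $F$ with a finite extension.
A \emph{lifting} (resp.\ \emph{formal lifting}) of a proper $k$-scheme is a proper flat algebraic space (resp.\ formal scheme) over some $\cO$ with that special fiber.
For these, the superscript $\sm$ denotes the locus that is smooth over $\cO$.

A K3 surface $Y$ in characteristic $2$ either has finite height or is supersingular, that is, has Picard number $22$.
In the latter case $\Pic(Y)^\vee/\Pic(Y) \cong (\bZ/2)^{2\sigma}$, where $\sigma = \sigma(Y)$ is the Artin invariant (see \cite[Sections 2.4--2.5]{Mat24}).

\subsection{Kummer lattices}

Let $K_0 = K(16A_1)$ be the classical Kummer lattice. It satisfies $K_0^\vee/K_0 \cong (\bZ/2)^6$.
Sixteen smooth rational curves on a K3 surface form a \emph{Kummer structure} if the saturation of their span is a Kummer lattice.

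\begin{prop}[{\cite[Propositions 3.8, 3.10, 3.16, Theorem 4.8]{Mat24}}] \label{prop:lattices}
\leavevmode
\begin{enumerate}
\item An even lattice whose root sublattice is $A_1^{16}$, of finite index at least $2^5$, is isomorphic to $K_0$.
The Kummer lattices are the even overlattices of $K_0$ of finite index.
\item Let $K$ be a Kummer lattice which is saturated in the Picard lattice of a supersingular K3 surface in characteristic $2$, and let $Q = K^\perp$.
Then $|Q^\vee/Q|$ is $2^4$ or $2^2$. (The exponent is called the \emph{class}.)
\item A supersingular K3 surface in characteristic $2$ has a Kummer structure of type $16A_1$ (resp.\ $4D_4$) if and only if $\sigma \le 5$ (resp.\ $\sigma \le 4$).
\end{enumerate}
\end{prop}

\begin{defn}
Let $P$ be a lattice containing $K_0$.
An element of $P$ is \emph{glued} to $K_0$ if its orthogonal projection to $K_0 \otimes \bQ$ does not belong to $K_0$.
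\end{defn}

Such an element exists if and only if $K_0$ is not an orthogonal direct summand of $P$.
Thus an inseparable Kummer surface with Kummer lattice $K \supset K_0$ is non-split if and only if some divisor class is glued to $K_0$.

\begin{lem} \label{lem:glue}
\leavevmode
\begin{enumerate}
\item Let $Y$ be a supersingular K3 surface in characteristic $2$ with $K_0 \subset \Pic(Y)$.
Then $\sigma(Y) \le 5$. If some class is glued to $K_0$, then $\sigma(Y) \le 4$.
\item Let $B$ be an abelian surface over an algebraically closed field of characteristic $0$.
Then some class in $\Pic(\Km(B))$ is glued to the Kummer lattice $K_0$ of $\Km(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $K$ be the saturation of $K_0$ and $Q = K^\perp$.
By Proposition \ref{prop:lattices},
\[
2^{2\sigma(Y)} \cdot [\Pic(Y) : K_0 \oplus Q]^2 = 2^6 \cdot |Q^\vee/Q| \le 2^{10}.
\]
If some class is glued to $K_0$, the index is at least $2$.

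(2) We may work over $\mathbb C$.
The lattice $K_0$ is saturated in the unimodular lattice $H^2(\Km(B),\bZ)$, with orthogonal complement $T \cong U(2)^3$ \cite{Nik75}.
Since $\Km(B)$ is projective, $T$ contains a primitive algebraic class $h$.
Then $h/2 \in T^\vee \setminus T$, so $y + h/2$ is integral for some $y \in K_0^\vee \setminus K_0$.
This class is of type $(1,1)$, hence algebraic.
\end{proof}

The displayed formula shows that the split surfaces are those of type $16A_1$ with $(\text{class},\sigma) = (4,5)$ or $(2,4)$.

\subsection{Equations}

We write the equations of \cite{Mat24} in the square roots $u,v$ of the coordinates used there. In class $4$ and class $2$ respectively, let
\begin{align}
w &= u^4v + uv^4 + c_{30}u^3 + c_{21}u^2v + c_{12}uv^2 + c_{03}v^3 + c_{11}uv, \label{eq:w4}\\
w &= u^3 + (c_{11}v + c_{12}v^2)u + v^9 + c_{05}v^5 + c_{03}v^3, \label{eq:w2}
\end{align}
with $c_{ij} \in k$.
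Put $D = w_v\partial_u + w_u\partial_v$. Then $D^2 = c_{11}D$.

\begin{thm}[{\cite[Propositions 4.10, 6.2, Theorems 6.1, 7.1]{Mat24}}] \label{thm:Matsumoto}
Let $X$ be a contracted inseparable Kummer surface and $A \to X$ its abelian-like covering.
For some $w$ as above, $\Spec k[u^2,v^2,w]$ is an open subset of $X$ containing $\Sing(X)$, and its inverse image in $A$ is $A^{\sm} = \Spec k[u,v] = \Ga^2$.
The group $G$ acts through a constant multiple of $D$, and $A \to X$ is a $G$-torsor over $X^{\sm}$.

Conversely, every $w$ as above defines such a surface, with the following exceptions: \eqref{eq:w4} when $c_{11} = 0$ and the cubic part is a scalar multiple of the cube of a linear form over $\bF_4$, and \eqref{eq:w2} when all $c_{ij}$ vanish.
\end{thm}

\subsection{Deformations of line bundles}

Let $Y$ be a supersingular K3 surface over $k$, and $R = W[[t_1,\dots,t_{20}]]$ its universal deformation ring \cite{Del81}.
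The next lemma goes back to Artin \cite{Art74a}.

\begin{lem} \label{lem:obstruction}
There are a $1$-dimensional commutative formal group law $\Phi$ over $R$, with $[2]_\Phi(T) \equiv 0 \pmod{\fm_R}$, and a homomorphism $\Pic(Y) \to \Phi(\fm_R)$, $x \mapsto f_x$, with the following property.
A class $x$ extends to the formal deformation given by $R \to R'$ if and only if $f_x$ maps to $0$, and then the extension is unique.
\end{lem}

\begin{proof}
For an Artinian local $R$-algebra $\Lambda$ with residue field $k$, let $U_\Lambda = 1 + \fm_\Lambda\cO_{Y_\Lambda}$ and $\Phi(\Lambda) = H^2(Y,U_\Lambda)$.
By induction on the length, $H^1(U_\Lambda) = 0$.
So a small extension $\Lambda' \to \Lambda$ with kernel $J$ gives an exact sequence
\[
0 \to H^2(\cO_Y) \otimes J \to \Phi(\Lambda') \to \Phi(\Lambda) \to 0.
\]
By Schlessinger's criterion, $\Phi$ is pro-represented by $R[[T]]$.
Its reduction to $k$ is the formal Brauer group of $Y$, which has infinite height.
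Define $f_x$ by the connecting map of $1 \to U_\Lambda \to \cO_{Y_\Lambda}^* \to \cO_Y^* \to 1$.
\end{proof}

For a sublattice $M \subset \Pic(Y)$, let $R_M = R/(f_x \mid x \in M)$.
It suffices to take $x$ in a basis of $M$.
If $M$ contains an ample class, the deformation over $R_M$ is a projective family of K3 surfaces.

\begin{lem} \label{lem:dimension}
Suppose $M$ contains an ample class.
Let $\fp \ni 2$ be a prime of $R_M$, and $Y'$ the geometric fiber at $\fp$.
Then $\dim R_M/\fp \le 20 - \rank M$ if $Y'$ has finite height, and $\dim R_M/\fp \le \sigma(Y') - 1$ if $Y'$ is supersingular.
\end{lem}

\begin{proof}
Let $R' = R_M/\fp$, with fraction field $\kappa$.
By universality, the Kodaira--Spencer map $\Der_W(R,R') \to H^1(Y_{R'},T_{Y_{R'}/R'})$ is bijective.
Hence $\Der_k(\kappa)$, which has dimension $\dim R'$, injects into $H^1(Y_\kappa,T_{Y_\kappa})$.
The Picard scheme of $Y_\kappa$ is \'etale, so every line bundle on $Y'$ is defined over a finite separable extension of $\kappa$, to which derivations extend.
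The image of $\Der_k(\kappa)$ is therefore orthogonal to $c_1(\Pic Y') \subset H^1(Y',\Omega^1)$.
If $d$ is the dimension of the span of these Chern classes, we get $\dim R' \le 20 - d$.

In finite height, $\Pic(Y') \otimes \bar\kappa \to H^1(Y',\Omega^1)$ is injective \cite[Proposition 10.3]{GK00}, so $d \ge \rank M$.
In the supersingular case, $\Pic(Y') \otimes W(\bar\kappa)$ has colength $\sigma(Y')$ in the unimodular lattice $H^2_{\mathrm{crys}}$.
The Chern classes then span a subspace of $\mathrm{Fil}^1 H^2_{\mathrm{dR}}$ of dimension at least $22 - \sigma(Y')$.
As $\mathrm{Fil}^2$ is a line, $d \ge 21 - \sigma(Y')$.
\end{proof}

\section{Group actions on the abelian-like covering} \label{sec:action}

Let $A \to X$ be as in Theorem \ref{thm:Matsumoto}.

\begin{thm} \label{thm:action}
\leavevmode
\begin{enumerate}
\item The translation action of $\Ga^2$ on $A^{\sm}$ extends to $A$.
\item Let $A' \to X$ be a finite morphism from an integral surface with $\chi(\cO_{A'}) = 0$, which is a $\mu_2$- or $\alpha_2$-torsor over $X^{\sm}$.
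Suppose a smooth connected commutative group $N$ of dimension $2$ acts faithfully on $A'$.
Then $A' \cong A$ over $X$, the derivation of the torsor is a constant multiple of $D$, and $N$ is the translation group $\Ga^2$.
\end{enumerate}
\end{thm}

\subsection{Normalization}

We recall the compactification $S$ of $\bA^2 = \Spec k[u,v]$ from \cite[Section 7.2]{Mat24}. Let $\Delta = -\divisor(du \wedge dv)$.

In class $4$, $S$ is the blow-up of $\mathbb P^2$ at the five $\bF_4$-points of the line at infinity.
If $\Delta_1$ is the strict transform of this line and $\Delta_2,\dots,\Delta_6$ are the exceptional curves, then
\[ \Delta = 3\Delta_1 + 2(\Delta_2 + \dots + \Delta_6). \]

In class $2$, start with the Hirzebruch surface with charts $(u,v)$ and $(u/v^4,1/v)$, and the curves $\Delta_5 = (v = \infty)$ and $\Delta_6 = (u = \infty)$.
Blow up the origin of the second chart to get $\Delta_1$.
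Then blow up the three points $(u/v^3)^3 = 1$ of $\Delta_1$ to get $\Delta_2,\Delta_3,\Delta_4$.
Keeping the names for strict transforms,
\[ \Delta = 5\Delta_1 + 4(\Delta_2 + \Delta_3 + \Delta_4) + 6\Delta_5 + 2\Delta_6. \]

Below, $e$ denotes a local equation of $\Delta$.

\begin{lem} \label{lem:S}
The function $e^2w$ is regular, and $d(e^2w)$ has no zero on $\Delta$.
The surface $X$ is the space $S$ equipped with the sheaf $\cO_S^2[e^2w]$, where $\cO_S^2$ is the subring of squares.
\end{lem}

\begin{proof}
Before the last blow-ups, use along $\Delta_1$ the coordinates $s = 1/v$ and $r = u/v$ in class $4$ (resp.\ $r = u/v^3$ in class $2$).
Then $e = s^3$ (resp.\ $s^5$), and modulo $s^3$ we have $e^2w \equiv s(r^4 + r)$ (resp.\ $s(r^3+1)$).
This proves the first assertion at the points with $r \ne \infty$ that are not blown up.
At a center $r = r_0$, the leading term is a nonzero multiple of $s(r - r_0)$.
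Blowing up divides $e$ by an equation of the exceptional curve, so $e^2w$ restricts to a coordinate on each of the two charts of that curve.
In class $4$, the point $r = \infty$ is handled by exchanging $u$ and $v$.
In class $2$, along $\Delta_6 \setminus \Delta_5$ we have $e = u^{-2}$ and $e^2w \equiv u^{-1} \pmod{u^{-3}}$.
On the two charts of $\Delta_5$, with $u' = u/v^4$, we have $e = s^6/u'$ and $e = s^6/u'^2$, and $e^2w$ restricts to $u'$ and $1/u'$.

Thus $X_1 = (S,\cO_S^2[e^2w])$ is smooth along the image of $\Delta$, and agrees with $X$ on the affine part.
It is a double covering defined by a section of the square of the anticanonical bundle, so its dualizing sheaf is trivial.
Its minimal resolution is then a minimal surface birational to $\tilde X$, hence is $\tilde X$, and $X_1 = X$.
\end{proof}

Let $Z = (w_u = w_v = 0) \subset \bA^2$ be the finite set lying over $\Sing(X)$.
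Since $Df = (df \wedge dw)/(du \wedge dv)$, the lemma shows that $eD$ is a regular vector field without zeros outside $Z$.

\begin{lem} \label{lem:torsor}
Let $V \to X^{\sm}$ be a reduced $\mu_2$- or $\alpha_2$-torsor with derivation $\delta$.
Then the normalization of $V$ is $S \setminus Z$, and $\delta = g^{-1}D$ for some nonzero $g \in H^0(S,\cO_S(\Delta))$.
On $S \setminus Z$ we have $\cO_V = \{f \in \cO_S \mid \delta f \in \cO_S\}$, and the conductor is the divisor $\Delta + \divisor(g)$.
\end{lem}

\begin{proof}
Locally $\cO_V = \cO_X \oplus \cO_X\tau$ with $\delta\tau$ a unit, and the forms $d(\tau^2)/(\delta\tau)^2$ glue to a $1$-form on $X^{\sm}$ \cite[Proposition 2.3]{Mat24}.
Any two $1$-forms on $X^{\sm}$ are linearly dependent over $k(X)$ \cite[Proposition 6.3]{Mat24}.
Comparing with the form attached to $A$, we get $d(\tau^2) \wedge d(u^2) = 0$ on $X$.
Hence $\tau^2 \in k(X)^2(u^2)$, and $k(V) = k(X)(u) = k(u,v)$.

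Both $\delta$ and $D$ kill $k(X)$, so $\delta = g^{-1}D$ for a rational function $g$.
Locally on $S \setminus Z$ write $\cO_S = \cO_X \oplus \cO_X t$ and $\tau = a + bt$ with $a,b \in \cO_X$.
Both $eDt$ and $\delta\tau = b(eDt)/(eg)$ are units, so $eg$ is a unit multiple of $b$.
All assertions follow from this and from $\cO_V = \cO_X \oplus \cO_X bt$.
\end{proof}

In particular, on the whole of $S$ we have
\begin{equation} \label{eq:OA}
\cO_A = \{f \in \cO_S \mid Df \in \cO_S\}.
\end{equation}

Let $\Gamma$ be the group of the transformations
\begin{align*}
(u,v) &\mapsto (\lambda u + p_0,\ \lambda v + a) && \text{(class $4$)},\\
(u,v) &\mapsto (\lambda^3 u + p(v),\ \lambda v + a), \quad p = p_0 + p_1v + p_2v^2 && \text{(class $2$)}.
\end{align*}
These are exactly the automorphisms of $S$ preserving every $\Delta_i$, as one sees by descending to $\mathbb P^2$ or to the Hirzebruch surface.
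Since $\Delta_i^2 < 0$ for all $i$, every smooth connected group acting faithfully on $S$ is a subgroup of $\Gamma$.

\begin{lem}[{cf.\ \cite[Proposition 7.9]{Mat24}}] \label{lem:independence}
The surface $A$ does not depend on $c_{11}$. In class $2$ it does not depend on $c_{03}$ either.
\end{lem}

\begin{proof}
The right hand side of \eqref{eq:OA} is unchanged if we add to $D$ a regular vector field on $S$.
Changing these coefficients adds multiples of $u\partial_u + v\partial_v$ and $v^2\partial_u$ respectively, and these fields come from the Lie algebra of $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:action}}

(1) The polynomials $w_u$ and $w_v$ are additive.
So a translation, with values in any $k$-algebra, changes $D$ by a linear combination of $\partial_u$ and $\partial_v$.
These fields are regular on $S$, hence the translation preserves \eqref{eq:OA}.

(2) By Lemma \ref{lem:torsor}, the normalization of $A'$ is $S$, and the derivation is $\delta = g^{-1}D$.
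The action lifts to $S$, so $N \subset \Gamma$.
A maximal torus $\Gm$ of $\Gamma$ is its own centralizer.
Since $N$ is commutative of dimension $2$, it contains no torus, and $\lambda = 1$ on $N$.
The group $N$ preserves $\Delta$ and the conductor, hence $\divisor(g)$.
Being unipotent, it fixes $g$.

It suffices to show that $N$ is the translation group.
Indeed, $g$ is then constant, so $A' = A$ outside $Z$.
Moreover $S \to A'$ is an isomorphism on $\bA^2 \setminus Z$, and hence on $\bA^2$ by transitivity.

In class $4$, the elements with $\lambda = 1$ are the translations, and we are done.
Assume the class is $2$, and write $w = u^3 + \alpha(v)u + \beta(v)$.
Give $u$ and $v$ the degrees $3$ and $1$.
The degree of a polynomial is its pole order along $\Delta_1$, so elements of $H^0(\cO_S(n\Delta))$ have degree at most $5n$.
For $\gamma \in N(k)$, the function $\gamma^*(e^2w)$ is a local section of $\cO_{A'}$, so its image under $\delta$ is regular outside $Z$. This gives
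\begin{equation} \label{eq:bracket}
D(\gamma^*w) \in g \cdot H^0(S,\cO_S(2\Delta)).
\end{equation}

Since $\deg g \le 5$, we have $g = l(v)u + m(v)$.
If $l \ne 0$, an element of $N$ with $a = 0$ satisfies $lp = 0$ and is trivial, which contradicts $\dim N = 2$.
Hence $g \in k[v]$.

Suppose $g$ is constant.
Modulo squares and terms of degree at most $6$, we have $\gamma^*w - w \equiv p_1u^2v + p_2^2uv^4$.
The leading part $v^8\partial_u + u^2\partial_v$ of $D$ raises degrees by $5$, so the part of $D(\gamma^*w)$ of degree $12$ is $p_1u^4 + p_2^2v^{12}$.
It vanishes by \eqref{eq:bracket}.
Thus $p_1 = p_2 = 0$, as desired.

Suppose $g$ is not constant. We derive a contradiction.
As $N$ is connected and fixes $g$, we have $a = 0$ on $N$.
We have $\delta^2 = b\delta$ for some $b \in k$, which reads
\[ c_{11}g + g'(v)(u^2 + \alpha) = bg^2. \]
Hence $g' = 0$ and $c_{11} = b = 0$.
Now $D = \beta'\partial_u + (u^2 + \alpha)\partial_v$, and
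\[ D(\gamma^*w) = \beta'p^2 + p_1(u^2 + \alpha)(u^2 + \alpha + p^2). \]
By \eqref{eq:bracket} this is divisible by $g$, and the coefficient of $u^4$ gives $p_1 = 0$.
So $N$ consists of all maps $u \mapsto u + p_0 + p_2v^2$, and taking $p = 1$ shows that $g$ divides $\beta'$.

The non-Cohen--Macaulay locus of $A'$ is an $N$-stable subset of the finite set $Z$.
It is empty, because $N$ has no fixed point on $\bA^2$.
Therefore $\cO_{A'} = \{f \in \cO_S \mid \delta f \in \cO_S\}$ everywhere.
Since $\delta^2 = 0$, we obtain an exact sequence
\[ 0 \to \cO_X \to \cO_{A'} \xrightarrow{\ \delta\ } J \to 0, \]
where $J \subset \cO_X$ is an ideal which is trivial on $X^{\sm}$.
On the affine part we have $g \in k[v^2] \subset \cO_X$ and $J = (I : g)$, where $I = D(k[u,v])$.
The ideal $I$ is generated by $Du = \beta'$, $Dv = u^2 + \alpha$, and $D(uv) = w$.
So $\cO_X/I = k[v^2]/(\beta')$ has length $4$, and $\cO_X/J = k[v^2]/(\beta'/g)$ has length less than $4$.
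Then $\chi(\cO_{A'}) = 4 - \operatorname{length}(\cO_X/J) > 0$, a contradiction. \qed

\section{Liftings of inseparable Kummer surfaces} \label{sec:liftX}

\begin{thm} \label{thm:lifting}
For a contracted inseparable Kummer surface $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is not split.
\item $X$ has a lifting whose generic fiber is $B/\{\pm1\}$ for an abelian surface $B$.
\item $X$ has such a lifting which is projective and admits a projective simultaneous resolution.
\end{enumerate}
\end{thm}

\begin{cor} \label{cor:artin}
A supersingular K3 surface over $k$ has a lifting whose generic fiber is a Kummer surface if and only if its Artin invariant is at most $4$.
\end{cor}

\subsection{Liftings with a prescribed sublattice}

Outside type $16A_1$, we have to lift $K_0$ without lifting any further element of its saturation.
The following proposition makes this possible.

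\begin{prop} \label{prop:prescribed}
Let $Y$ be a supersingular K3 surface over $k$, and $M \subset M' \subset \Pic(Y)$ sublattices of rank $n$ with $2M' \subset M$.
Suppose $\dim R_M/(2) \le 20 - n$.
Then $Y$ has a formal lifting to which a class $x \in M'$ extends if and only if $x \in M$.
\end{prop}

\begin{proof}
Choose a basis $x_1,\dots,x_n$ of $M'$ such that $2x_1,\dots,2x_r,x_{r+1},\dots,x_n$ is a basis of $M$.
Let $E_j$ be the set of the $2^j$ sums of distinct elements among $x_1,\dots,x_j$.
For $0 \le j \le r$ we construct a quotient domain $R_j$ of $R$ such that:
\begin{enumerate}
\item[(a)] $\dim R_j \ge 21 - (n - r) - j$;
\item[(b)] $f_x = 0$ in $R_j$ for $x = 2x_1,\dots,2x_j,x_{r+1},\dots,x_n$;
\item[(c)] the elements $f_z$, $z \in E_j$, are distinct in $R_j$.
\end{enumerate}
Conditions (a) and (b) force $R_j$ to have characteristic $0$.
Otherwise $R_j/(f_{2x_{j+1}},\dots,f_{2x_r})$ would be a quotient of $R_M/(2)$ of dimension at least $21 - n$.

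Let $R_0$ be the quotient of $R$ by a minimal prime over $(f_{x_{r+1}},\dots,f_{x_n})$.
Suppose $R_j$ is given, with $j < r$. The $f_z$ are distinct roots of $[2]_\Phi$, so
\[ [2]_\Phi(T) = q(T)\prod_{z \in E_j}(T - f_z), \qquad q \in R_j[[T]]. \]
The left hand side vanishes modulo the maximal ideal, hence so does $q$.
Let $R_{j+1}$ be the quotient of $R_j$ by a minimal prime over $q(f_{x_{j+1}})$.
It satisfies (a) and (b), so it has characteristic $0$.
Since $[2]_\Phi$ multiplies the invariant differential by $2$, its derivative is $2$ times a unit, and its roots in the maximal ideal of $R_{j+1}$ are simple.
Hence $f_{x_{j+1}}$ and the $f_z$, $z \in E_j$, are pairwise distinct in $R_{j+1}$.
As $x \mapsto f_x$ is a homomorphism, this implies (c).

The element $c = 2\prod_{z \in E_r \setminus \{0\}} f_z$ of $R_r$ is nonzero.
By extending it to a system of parameters, we find a prime $\fp \not\ni c$ with $\dim R_r/\fp = 1$.
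The ring $R_r/\fp$ is finite and flat over $W$.
Its normalization $\cO$ gives the required lifting, because $E_r$ is a set of representatives of $M'/M$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:lifting} and Corollary \ref{cor:artin}}

\begin{proof}[Proof of Theorem \ref{thm:lifting}]
Let $K_0 \subset K \subset \Pic(\tilde X)$, where $K$ is the Kummer lattice of $X$.

(1) $\Rightarrow$ (3).
Take a class $x$ glued to $K_0$.
After adding the pullback of a sufficiently ample class on $X$, we may assume that its projection to $K^\perp \otimes \bQ$ is the pullback of an ample $\bQ$-divisor.
Put $M = K_0 + \bZ x$ and $M' = K + \bZ x$.
These lattices have rank $17$, and $2M' \subset M$ and $M \cap K = K_0$.
The lattice $M$ contains an ample class of $\tilde X$.
It also contains the pullback $h$ of a very ample line bundle on $X$ whose positive powers have no higher cohomology.

By Lemma \ref{lem:glue}(1), every supersingular geometric fiber over $R_M/(2)$ has $\sigma \le 4$.
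So $\dim R_M/(2) \le 3$ by Lemma \ref{lem:dimension}.
Proposition \ref{prop:prescribed} now gives a formal lifting, which algebraizes to a smooth projective scheme $\tilde\cX$ over $\cO$.
Regard $P' = \Pic(\tilde\cX_{\bar F})$ as a sublattice of $\Pic(\tilde X)$ by specialization.
Any $y \in P'$ extends over $\tilde\cX$ after enlarging $\cO$, so $f_y$ already vanishes in $\cO$.
Hence $P' \cap K = K_0$.

Let $\mathcal H$ be the extension of $h$, and $\cX = \Proj \bigoplus_{m \ge 0} H^0(\tilde\cX,\mathcal H^m)$.
By cohomology and base change, $\cX$ is a projective lifting of $X$.
Its geometric generic fiber is the contraction of the $(-2)$-curves orthogonal to $h$.
A root of $P'$ orthogonal to $h$ is, up to sign, the class of an effective divisor on $\tilde X$ contracted in $X$.
It therefore lies in $P' \cap K = K_0$.
Since the root system of $K_0$ is $16A_1$, the contracted curves are $16$ disjoint curves.
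By Nikulin's theorem \cite[Theorem 1]{Nik75}, the contraction of $16$ disjoint $(-2)$-curves on a K3 surface in characteristic $0$ is the quotient of an abelian surface by $\pm1$.
This description is defined over $F$ after enlarging $\cO$.

(3) $\Rightarrow$ (2) is trivial.

(2) $\Rightarrow$ (1).
We may assume that $X$ is of type $16A_1$.
After enlarging $\cO$, the lifting has a simultaneous resolution in algebraic spaces \cite{Art74b}.
Specialization maps the exceptional curves of $\Km(B)$ into $K$.
So it maps the Kummer lattice of $\Km(B)$ into $K$, and onto $K$ since the discriminants agree.
The class given by Lemma \ref{lem:glue}(2) specializes to a class glued to $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:artin}]
Necessity follows from the two parts of Lemma \ref{lem:glue} by specialization.
If $\sigma \le 4$, there is a Kummer structure of type $4D_4$. It is not split, so Theorem \ref{thm:lifting} applies.
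\end{proof}

\section{Liftings of the abelian-like covering} \label{sec:liftA}

\begin{thm} \label{thm:main}
Let $A$ be the abelian-like covering of any contracted inseparable Kummer surface.
Then $A$ has a projective lifting $\cA$ whose generic fiber is an abelian surface $B$, with the following property.
The group laws of $B$ and of $A^{\sm}$ are the two fibers of a commutative group scheme structure on $\cA^{\sm}$, and the translation action of $\cA^{\sm}$ extends to $\cA$.
\end{thm}

We deduce this from a statement about arbitrary liftings.

\begin{thm} \label{thm:compatibility}
Let $X$ be a contracted inseparable Kummer surface, and $\cX$ any lifting of $X$ with generic fiber $B/\{\pm1\}$.
After enlarging $\cO$, the normalization $\cA \to \cX$ of $\cX$ in $B$ has the following properties.
\begin{enumerate}
\item Its special fiber is the abelian-like covering $A \to X$.
\item It is the quotient by a finite flat group scheme of order $2$, which acts on the fibers $B$ and $A$ as $\{\pm1\}$ and $G$.
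\item The group law of $B$ extends to $\cA^{\sm}$, and this group acts on $\cA$. Its special fiber is $A^{\sm} = \Ga^2$, up to the choice of the origin.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:compatibility}}

By Epp's theorem on the elimination of ramification \cite{Epp73}, which applies since $k$ is algebraically closed, we may enlarge $\cO$ so that $A' := \cA_k$ is generically reduced.
It is then reduced, because $\cA$ is normal.
By flatness $\chi(\cO_{A'}) = 0$.

\emph{Step 1: the group scheme of order $2$.}
Let $\iota$ be the involution of $\cA$ extending $-1$.
Let $\mathcal U = \cX^{\sm}$, and let $\mathcal V \subset \cA$ be its inverse image.
The sheaf $\cO_{\mathcal V}/\cO_{\mathcal U}$ is invertible in codimension at most $2$, since $\mathcal V$ is normal and $\mathcal U$ is regular.
At points of codimension $3$ it has depth at least $2$, since $\cO_{\mathcal U}$ has depth $3$ and $\cO_{\mathcal V}$ has depth at least $2$.
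So it is reflexive, hence invertible.

Write locally $\cO_{\mathcal V} = \cO_{\mathcal U} \oplus \cO_{\mathcal U}\tau$.
The fixed locus of $\iota$ on $\mathcal V$ is the Cartier divisor $(\iota\tau - \tau = 0)$.
It is $\iota$-stable and supported on the special fiber, which is reduced and whose components are permuted transitively by $\iota$.
Hence it is the divisor of some $a \in \cO$.
Put $\delta = (\iota - 1)/a$.
This operator preserves $\cO_{\mathcal V}$, hence $\cO_{\cA}$ by normality, and $\delta\tau$ is a unit. With $b = 2/a$ we have
\[ \delta(st) = s\,\delta t + t\,\delta s + a\,\delta s\,\delta t, \qquad \delta^2 = -b\delta. \]
Applying the second identity to $\tau$ shows that $b \in \cO$.
These identities say that $\delta$ defines an action of the Tate--Oort group scheme $G_{a,b}$ (\cite{TO70}; see \cite[Section 2.2]{Mat23}).
The quotient is $\cX$, and $\mathcal V \to \mathcal U$ is a torsor.

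\emph{Step 2: the special fiber.}
The functor $\Aut(\cA/\cO)$ is a separated group algebraic space locally of finite type \cite[Section 6]{Art69}.
Let $\cN$ be the schematic closure in it of the translation group $B \subset \Aut(B)$.
It is a flat commutative subgroup, so $\dim \cN_k = 2$.
Thus $N = (\cN_k)^0_{\mathrm{red}}$ is a smooth connected commutative group of dimension $2$ acting faithfully on $A'$.

Suppose $a$ is a unit. Then $\mathcal V_k \to X^{\sm}$ is \'etale.
But $X^{\sm}$ is universally homeomorphic to $S \setminus Z$, which is simply connected.
So the normalization of $A'$ consists of two copies of $X$.
This is incompatible with the action of $N$, since $\tilde X$ has no nonzero vector field.
Hence $a$ is not a unit, and $A' \to X$ is a $\mu_2$- or $\alpha_2$-torsor over $X^{\sm}$.
In particular $A'$ is integral.
Theorem \ref{thm:action}(2) now gives (1) and (2), and shows that $N$ is the translation group.

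\emph{Step 3: the group law.}
A point of $\cN_k$, with values in any $k$-algebra, preserves $A^{\sm}$ and commutes with all translations.
So it is a translation on $A^{\sm}$, and on $A$ by schematic density.
Hence $\cN_k = N$.

The origin of $B$ extends to a section $o$ of $\cA$.
Its image in $\cX$ lies in the non-smooth locus, so $o_k \in Z \subset A^{\sm}$.
The orbit map $\cN \to \cA^{\sm}$ of $o$ is an isomorphism on both fibers.
Since $\cN$ is flat, it is an isomorphism. This proves (3). \qed

\subsection{Proof of Theorem \ref{thm:main}}

It suffices to show that $A$ is also the abelian-like covering of some non-split surface.
Then Theorems \ref{thm:lifting} and \ref{thm:compatibility} give $\cA$, which is projective because it is finite over $\cX$.
The origin of $A^{\sm}$ can be adjusted by a translation of $A$.

We vary $w$ as permitted by Lemma \ref{lem:independence}.
Note that the type is $16A_1$ only if $c_{11} \ne 0$.
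In class $2$, take $c_{11} = 0$ and $c_{03} = 1$.
In class $4$, take $c_{11} = 0$, unless this is one of the exceptions of Theorem \ref{thm:Matsumoto}.

In the remaining case, we change coordinates by $\mathrm{SL}_2(\bF_4)$, which preserves $u^4v + uv^4$, so that the cubic part becomes $cu^3$.
Take $c_{11} = 1$. With $x = u^2$ and $y = v^2$, the affine equation is
\[ w^2 = x(x^3y + y^4 + c^2x^2 + y). \]
The smooth curve $(x = w = 0)$ passes through exactly four of the $16$ nodes, given by $y^4 + y = 0$.
Its strict transform meets each of the corresponding exceptional curves $C_1,\dots,C_4$ once.
Its projection to $K_0 \otimes \bQ$ is therefore $-(C_1 + \dots + C_4)/2$.
This vector has square $-2$ and differs from all $\pm C_i$, so it is not in $K_0$.
Thus the surface is not split. \qed

\section{Formal liftings} \label{sec:formal}

In this section $\tilde X$ is a K3 surface over $k$ with disjoint smooth rational curves $C_1,\dots,C_{16}$ and a line bundle $L$ such that $L^2 \cong \cO_{\tilde X}(-C)$, where $C = \sum C_i$.
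Any such K3 surface in characteristic $2$ is supersingular \cite[Theorem 1.1]{KKS24}.
Let $\phi \colon \tilde X \to X$ be the contraction of $C$, and $A \to X$ the $\mu_2$-covering with $\cO_A = \cO_X \oplus \phi_*L$.
If the curves form a Kummer structure, this is the abelian-like covering.

\begin{thm} \label{thm:formal}
\leavevmode
\begin{enumerate}
\item The curves form a Kummer structure if and only if $\tilde X$ has a formal lifting to which the classes of $C_1,\dots,C_{16}$ and $L$ extend.
\item Every such lifting induces a formal lifting $\fA \to \fX$ of the $\mu_2$-covering $A \to X$.
After enlarging $\cO$, the rigid generic fiber $B$ of $\fA$ is an abeloid surface on which $\mu_2$ acts as $\{\pm1\}$.
\item In this situation $\fA^{\sm}$ is a commutative formal group scheme acting on $\fA$.
Its special fiber is $A^{\sm} = \Ga^2$, up to the choice of the origin, and its generic fiber is an open subgroup of $B$.
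\end{enumerate}
\end{thm}

\subsection{Deformations of the covering} \label{subsec:construction}

Let $\tilde\fX$ be a formal deformation of $\tilde X$, over $\cO$ or over $k[[t]]$, to which the $C_i$ and $L$ extend as classes. Write $\mathcal L$ for the extension of $L$.
Since $H^1(\cO_{\tilde X}(C_i)) = 0$, the divisor $C$ extends to a relative divisor $\mathfrak C$, and $\mathcal L^2 \cong \cO_{\tilde\fX}(-\mathfrak C)$.
We have $R^1\phi_*\cO_{\tilde X} = R^1\phi_*L = 0$.
Hence
\[ \cO_{\fX} = \phi_*\cO_{\tilde\fX}, \qquad \cO_{\fA} = \cO_{\fX} \oplus \phi_*\mathcal L \]
define flat formal deformations of $X$ and $A$.

Over a node of $X$ the covering is $k[[u,v]] \supset k[[u^2,uv,v^2]]$, so $\fA$ is smooth there.
Elsewhere $\fA \to \fX$ is a $\mu_2$-torsor.
It follows that the dualizing sheaf of $\fA$ over the base is invertible, and trivial outside finitely many points, hence trivial.
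Finally, $\chi(\cO_A) = \chi(\cO_{\tilde X}) + \chi(L) = 2 - 2 = 0$.

\subsection{Deformations in equal characteristic}

Lemma \ref{lem:dimension} does not apply to the Kummer lattice, which contains no ample class.
We get around this by showing that the deformations in characteristic $2$ are automatically projective.

\begin{prop} \label{prop:dimension4}
If the curves form a Kummer structure with Kummer lattice $K$, then $\dim R_K/(2) \le 4$.
\end{prop}

\begin{proof}
Let $P = \Pic(\tilde X)$.
We claim that all classes of $2P$ extend to every formal deformation $\tilde\fX$ over $k[[t]]$ to which $K$ extends.
A non-nilpotent element of $R_K/(2)$ has nonzero image under some local homomorphism to $k[[t]]$.
So the claim implies that $R_K/(2)$ and $R_{K+2P}/(2)$ have the same dimension.
The latter is at most $4$ by Lemmas \ref{lem:dimension} and \ref{lem:glue}(1).

To prove the claim we may adjoin a square root of $t$, and so assume that $\tilde\fX$ is obtained by base change from $k[[t^2]]$.

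\emph{Step 1: $\fA$ is not normal.}
We use a relative form of the Chern number argument in \cite[Proposition 4.10]{Mat24}.
Let $s$ be the section of $\mathcal L^{-2}$ defining $\mathfrak C$.
Then $d\log s$ is a well-defined section of $\mathcal E = \Omega^1_{\tilde\fX/k[[t]]}(\log\mathfrak C)$, with no zero on $\mathfrak C$.
Suppose its zero scheme $V$ has no component of codimension $1$.
Then the Koszul complex resolves $\cO_V$, and Riemann--Roch on $\tilde X$ gives
\[ \sum_i (-1)^i \rank_{k[[t]]} H^i(\cO_V) = c_2(\mathcal E|_{\tilde X}) = 24 - 32 < 0. \]
This is impossible, as $\cO_V$ modulo $t$-torsion has finite support.

So there is a point outside $C$, with local coordinates $t,x,y$, where $s_x$ and $s_y$ have a common factor.
We also have $s_t = 0$, using coordinates and a trivialization defined over $k[[t^2]]$.
Hence $k[[t,x,y]][z]/(z^2 - s)$ is singular in codimension $1$.
Since $A$ is reduced, this singular divisor is not contained in the special fiber.

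\emph{Step 2: the cohomology of the normalization.}
Let $\fS \to \fA$ be the normalization, which is finite by excellence.
Duality over $k[t]/(t^n)$ gives, in the limit,
\[ \Hom_{k[[t]]}(H^2(\cO_{\fS}),k[[t]]) = \Hom_{\cO_{\fA}}(\cO_{\fS},\cO_{\fA}). \]
The right hand side consists of the elements of $H^0(\cO_{\fA}) = k[[t]]$ lying in the conductor, so it is zero by Step 1.
Hence $t^dH^2(\cO_{\fS}) = 0$ for some $d$.

\emph{Step 3: lifting an ample line bundle.}
Write $\fS_m$ for $\fS$ modulo $t^m$. The scheme $\fS_1$ is projective.
Raising transition functions to a large power of $2$, we get an ample line bundle $H$ on some $\fS_m$ with $m > 2d$.
Put $m' = 2m - 2d > m$.
The obstruction to extending $H|_{\fS_{m-d}}$ to $\fS_{m'}$ is the image of the obstruction to extending $H$ under
\[ H^2(t^m\cO_{\fS}/t^{m'}\cO_{\fS}) \to H^2(t^{m-d}\cO_{\fS}/t^{m'}\cO_{\fS}). \]
Both groups are quotients of $H^2(\cO_{\fS})$, and the map is induced by $t^d$, so it is zero.
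Thus there is a line bundle on $\fS_{m'}$ which agrees with $H$ on $\fS_{m-d}$.
Iterating, we obtain a line bundle on $\fS$ which is ample on $\fS_1$.

Since $\fX$ is normal, the square of any section of $\cO_{\fS}$ belongs to $\cO_{\fX}$.
Squaring the transition functions therefore gives a line bundle on $\fX$ which is ample on $X$.
Together with $\mathfrak C$ it yields an ample line bundle on $\tilde\fX$, so $\tilde\fX$ is algebraizable.
Its geometric generic fiber has $16$ disjoint rational curves with $2$-divisible sum, hence is supersingular.
The Picard lattice $P'$ of that fiber has finite index in $P$, and $2P \subset 2P'^\vee \subset P'$.
This proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formal}}

The ``only if'' part of (1) follows from Propositions \ref{prop:dimension4} and \ref{prop:prescribed}, with $M = M' = K$.
For the rest we use the following result.

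\begin{thm}[{\cite[Theorem 1.1]{Li20}, \cite[Theorem 1.2, Sections 3--4]{HL20}}] \label{thm:Albanese}
Let $B$ be a smooth proper geometrically connected pointed rigid space over $F$, having a formal model with projective special fiber.
Then $\Pic^0(B)$ is an abeloid variety of dimension $h^1(\cO_B)$.
Its dual is the Albanese variety of $B$, that is, it receives the universal pointed morphism from $B$ to an abeloid variety.
\end{thm}

\emph{Proof of (2).}
We use only the existence of the lifting.
By Section \ref{subsec:construction}, $B$ is smooth, proper, and geometrically connected, with $\omega_B \cong \cO_B$ and $\chi(\cO_B) = 0$.
Hence $h^1(\cO_B) = 2$.
The covering involution $\iota$ has $16$ fixed points, and we take one of them as base point.
By Theorem \ref{thm:Albanese}, the target of the Albanese map $\alpha \colon B \to B'$ is a surface.

Suppose $\alpha$ is not surjective.
It is not constant, so its Stein factorization is a fibration $\psi \colon B \to E$ over a smooth projective curve.
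By the universal property, $B'$ is a retract of the Jacobian of $E$, so $E$ has genus at least $2$.
After enlarging $\cO$, take a nontrivial torsion element $\xi \in \Pic^0(E)$.
Then $\psi^*\xi$ is nontrivial and torsion, so $h^0(\psi^*\xi) = h^2(\psi^*\xi) = 0$.
By deformation invariance $\chi(\psi^*\xi) = \chi(\cO_B) = 0$.
Hence $H^1(B,\psi^*\xi) = 0$.
This is absurd, since this space contains $H^1(E,\xi) \ne 0$.

Thus $\alpha$ is surjective.
The pullback of a nonzero invariant $2$-form is then nonzero, so it vanishes nowhere, and $\alpha$ is finite \'etale.
By the Serre--Lang theorem, $B$ is abeloid (\cite[Section 18]{Mum70}; for the abeloid case see \cite[proof of Proposition 4.4]{HL20}).
The involution $\iota$ has the origin as an isolated fixed point, so it is a group automorphism acting by $-1$ on the Lie algebra. Hence $\iota = -1$.

\emph{Proof of the ``if'' part of (1).}
After enlarging $\cO$, there are $32$ pairs consisting of an element of $\Pic^0(B)[2]$ and an $\iota$-linearization of it.
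For such a pair, let $I \subset \{1,\dots,16\}$ index the fixed points at which $\iota$ acts on the fiber by $-1$.
Pull the pair back to the double covering of $\tilde\fX_F$ branched along $\mathfrak C_F$, and take invariants.
This gives a line bundle whose square is the ideal sheaf of the curves indexed by $I$.
Since $\tilde\fX$ is smooth, we have $\Pic(\tilde\fX_F) = \Pic(\tilde\fX) \subset \Pic(\tilde X)$.
So $\sum_{i \in I} C_i$ is divisible by $2$ in $\Pic(\tilde X)$.

As $\Pic(\tilde X)$ is torsion-free, $I$ is empty only for the trivial pair. Hence the $32$ sets $I$ are distinct.
The span of the $C_i$ therefore has index at least $2^5$ in its saturation, and it is the root sublattice of the saturation \cite[Proposition 2.16]{Mat24}.
By Proposition \ref{prop:lattices}(1), the saturation is $K_0$.

\emph{Proof of (3).}
The identity components of the automorphism group schemes of the truncations of $\fA$ form a formal group scheme, topologically of finite type over $\cO$.
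Its generic fiber is a rigid group in characteristic $0$, hence smooth, with Lie algebra $H^0(B,T_B)$.
The identity component of this rigid group has dimension $2$, and acts on $B$ by translations by the rigidity lemma \cite[Lemma 7.1.2]{Lut16}.
Its schematic closure $\mathfrak N$ is thus a flat commutative formal subgroup scheme with $\dim \mathfrak N_k = 2$.
By (1), $A$ is an abelian-like covering, so Theorem \ref{thm:action}(2) shows that $(\mathfrak N_k)^0_{\mathrm{red}}$ is the translation group.
As in Step 3 of the proof of Theorem \ref{thm:compatibility}, it follows that $\mathfrak N_k = \Ga^2$.
The orbit map $\mathfrak N \to \fA^{\sm}$ of the origin is then an isomorphism on special fibers, hence an isomorphism by flatness. \qed

\section{Comparison with other works} \label{sec:comparison}

\subsection{Supersingular reduction of Kummer surfaces}

The abelian surface $B$ of Theorem \ref{thm:lifting} has potentially good reduction.
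Indeed, inertia acts trivially on $\bigwedge^2 H^1(B_{\bar F},\bQ_\ell)$, hence through $\pm1$ on $H^1(B_{\bar F},\bQ_\ell)$.
The reduction is supersingular, since otherwise $\Km(B)$ would reduce to a K3 surface of finite height \cite{LS23}.
Thus Theorem \ref{thm:lifting} determines exactly which inseparable Kummer surfaces come from the construction of \cite{Mat23}.
In \cite[Section 8.2]{Mat24} no example of type $1D_{16}$ or $2E_8$ was known. By our theorem, every surface of these two types occurs.

The weighted blow-ups of \cite{Mat23} exhibit an affine open part of the reduction as a quotient by $\mu_2$ or $\alpha_2$.
Theorem \ref{thm:compatibility} is the global counterpart: the whole non-normal surface, with its group law, is a flat limit of $B$.

\subsection{The number of moduli}

The excess of moduli noted in \cite[Remark 4.9]{Mat24} now has an explanation.
By Proposition \ref{prop:dimension4}, the ring $R_K$ is a complete intersection, flat of relative dimension $4$ over $W$.
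By Theorem \ref{thm:formal}, its points of characteristic $0$ are Kummer surfaces of abeloid surfaces, with no polarization imposed.
If $X$ is split, for example if $\sigma(\tilde X) = 5$, then Lemma \ref{lem:glue}(2) shows that none of these abeloid surfaces is algebraic.

\end{document}
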